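\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\qj}{\mathbf j}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Dynkin's theorem and linear isometries]{Dynkin's theorem for semifinite factors and isometries of symmetrically $\Delta$-normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

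\begin{abstract}
Let $\cM$ be an infinite-dimensional semifinite factor and let $E$ be a symmetric quasi-Banach space in which the bounded operators with $\tau$-finite support are dense; for instance, $E$ may be a II$_1$ factor itself. We prove an infinite-dimensional version of Dynkin's maximality theorem. A closed group of invertible operators on $E$ containing the two-sided unitary multiplications either consists of maps $x\mapsto aJ(x)b$, with $J$ a Jordan $*$-automorphism, or acts transitively on the tuples of bounded finitely supported operators with a given Gram matrix. This gives the form of the bounded linear bijections preserving any semicontinuous function of the singular values which is not a function of the $L_2$-norm on those operators.

We also describe the surjective linear isometries of all non-Euclidean symmetrically $\Delta$-normed spaces over atomless semifinite von Neumann algebras. No positivity, local boundedness, completeness, order continuity or log-monotonicity is assumed.
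\end{abstract}
\maketitle

\section{Introduction}

Let $(\cM,\tau)$ be a semifinite von Neumann algebra. Most quantities attached to a $\tau$-measurable operator $x$ in noncommutative integration depend only on its singular value function $\mu(x)$. Symmetric norms and $\Delta$-norms are of this kind, and so are the rank, the Fuglede--Kadison determinant and the integrals defining logarithmic submajorisation. Several of them are known to determine the Jordan structure of $\cM$, in the sense that a linear bijection preserving the quantity comes from a Jordan $*$-isomorphism. The purpose of this paper is to show that this is a general rule, to which the $L_2$-norm is essentially the only exception. All spaces below are complex, and all isometries are linear.

\begin{question}\label{Q1}
Which linear bijections preserve a given function of the singular values or, more generally, a given set invariant under the maps $x\mapsto uxv$, with $u,v$ unitary?
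\end{question}

For matrices there is a uniform approach. The preservers form a group containing $U(n)\otimes U(n)$, and by Dynkin's work on maximal subgroups \cite{Dynkin} there are very few such groups; see \cite{DL,PD} for classifications of overgroups and their applications to preservers. For type II factors, the known results use special features of the quantity concerned. Examples are Kadison's theorem for the operator norm \cite{Kadison}, Yeadon's theorem for $L_p$-norms \cite{Y}, and the theorems of Huang, Kudaybergenov and Sukochev for the rank and the determinant \cite{HKS}.

We prove a counterpart of Dynkin's theorem for every infinite-dimensional semifinite factor, and also for $L_\infty(0,1)$ and $L_\infty(0,\infty)$ (Theorem \ref{th:dynkin}). For a II$_1$ factor $\cM$ it reads as follows. \emph{Let $G$ be a norm closed subgroup of the group of bounded linear bijections of $\cM$, containing all maps $x\mapsto uxv$. Then either every $g\in G$ has the form
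\[
g(x)=aJ(x)b,
\]
with $a,b\in\cM$ invertible and $J$ a Jordan $*$-automorphism, or any two tuples $(x_k)_{k\le n}$, $(y_k)_{k\le n}$ with $\tau(x_l^*x_k)=\tau(y_l^*y_k)$ for all $k,l$ lie in the same $G$-orbit.} This gives the form of the preservers in Question \ref{Q1} for all closed sets, and all closed relations in several variables, which are not determined by inner products (Corollary \ref{cor:sets}). No convexity, monotonicity or homogeneity of the invariant is needed.

The theorem just described concerns locally bounded spaces. The wider class of symmetrically $\Delta$-normed spaces also contains the algebra of log-integrable operators and the algebra of $\tau$-compact operators. Huang, Sukochev and Zanin \cite{HSZ} described the order-preserving isometries in this class when the $\Delta$-norm of the range is strictly log-monotone. Their work leads to the following question.

\begin{question}\label{Q2}
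What is the general form of a surjective isometry between two symmetrically $\Delta$-normed spaces?
\end{question}

For Banach function spaces the answer is due to Zaidenberg \cite{Z}, who used Lumer's method of hermitian operators \cite{Lumer}. Separable Banach ideals were treated by Sourour \cite{Sourour}. Noncommutative symmetric spaces with order continuous norm were treated by Huang and Sukochev \cite{HS}, and those with the Fatou property by Fang, Guo, Huang and Sukochev \cite{FGHS}. Outside the normed setting there are results for individual spaces, such as $L_0$ \cite{BHS}, $\cL_{\log}$ \cite{HKSY} and weak $L_p$ \cite{FGaoHS,WL}.

We answer Question \ref{Q2} whenever the first algebra is atomless, or is infinite-dimensional and atomic with atoms of equal trace (Theorem \ref{th:iso}). \emph{Unless the $\Delta$-norm is Euclidean, every surjective isometry $T:E(\cM_1,\tau_1)\to F(\cM_2,\tau_2)$ has the form
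\[
T(x)=wBJ(x),\qquad x\in E(\cM_1,\tau_1),
\]
where $w$ is unitary, $B$ is positive and affiliated with the centre of $\cM_2$, and $J:\cM_1\to\cM_2$ is a Jordan $*$-isomorphism.} For a complete $F$-normed space, ``Euclidean'' means that the space is $L_2$ and that the $F$-norm is a function of $\|\cdot\|_2$. In that case the conclusion is false.

Both proofs study the projections which generate circle subgroups of the group in question. This point of view goes back to \cite{Lumer,KW}. If all these projections satisfy a first order condition, an algebraic argument produces $J$ (Section \ref{s:first}). Otherwise we extract an operator linking two orthogonal corners of the space and show that it generates rotations. In Section \ref{s:dynkin} the group may be unbounded, so no spectral theory is available, and we construct finite-dimensional invariant subspaces instead. In Section \ref{s:iso} the space may have neither non-zero continuous functionals nor a bounded neighbourhood of zero, so numerical ranges and product formulae are unavailable. We replace them by the factorisation of polynomial loops in $SU(2)$ used in quantum signal processing \cite{LYC,GSLW,Haah}. It gives a functional calculus for two projections which involves only sums of four isometries. Section \ref{s:appl} contains examples. Non-surjective isometries are not considered in this paper.

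\section{Preliminaries}

\subsection{$\tau$-measurable operators and singular values}
Throughout, $\cM$, $\cM_1$, $\cM_2$ are von Neumann algebras with faithful normal semifinite traces $\tau$, $\tau_1$, $\tau_2$. We write $S(\cM,\tau)$ for the algebra of $\tau$-measurable operators, $l(x)$ and $r(x)$ for the left and right supports of $x$, and $p^\perp=\one-p$. We set
\[
\cF(\tau)=\{x\in\cM:\tau(r(x))<\infty\},\qquad \langle x,y\rangle=\tau(y^*x).
\]
The singular value function $\mu(t;x)=\inf\{s\ge0:\tau(e^{|x|}(s,\infty))\le t\}$ satisfies (see \cite{FK})
\begin{equation}\label{eq:mu}
\mu(axb)\le\|a\|_\infty\|b\|_\infty\,\mu(x),\qquad \mu(s+t;x+y)\le\mu(s;x)+\mu(t;y).
\end{equation}
Operators $x,y$ are \emph{orthogonal} if $l(x)l(y)=r(x)r(y)=0$. In this case the distribution function of $|x+y|$ is the sum of those of $|x|$ and $|y|$.

We call $(\cM,\tau)$ \emph{resonant} if it is atomless, or if it is infinite-dimensional and atomic with all minimal projections of the same trace. For such algebras and $z\in\cF(\tau)$, the following facts are standard.
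\begin{itemize}
\item[(R1)] If $v$ is a partial isometry with $\tau(r(v))\ge\tau(r(z))$, then $\mu(z')=\mu(z)$ for some $z'\in l(v)\cM r(v)$.
\item[(R2)] If $\delta\le\tau(r(z))$ is the trace of a projection, then there is a projection $q\le r(z)$ with $\tau(q)=\delta$ and $\mu(s;zq^\perp)=\mu(s+\delta;z)$ for all $s\ge0$.
\end{itemize}

\subsection{Symmetrically $\Delta$-normed spaces}
A \emph{$\Delta$-norm} is a non-negative function on a linear space which vanishes only at $0$ and satisfies, for some constant $c\ge1$,
\[
\|\alpha x\|\le\|x\|\quad(|\alpha|\le1),\qquad\lim_{\alpha\to0}\|\alpha x\|=0,\qquad\|x+y\|\le c(\|x\|+\|y\|).
\]
It defines a metrisable vector topology \cite{KPR}. It is an \emph{$F$-norm} if $c=1$, and a \emph{quasi-norm} if it is homogeneous.

A set $C\subset S(\cM,\tau)$ is \emph{solid} if $x\in C$ and $\mu(y)\le\mu(x)$ imply $y\in C$. A $\Delta$-normed subspace $E=E(\cM,\tau)$ of $S(\cM,\tau)$ is \emph{symmetrically $\Delta$-normed} if all the balls $\{x\in E:\|x\|_E\le s\}$ are solid. As in \cite{HSZ}, we always assume that $\cF(\tau)\subset E$. If $E$ is quasi-normed and complete, it is a \emph{symmetric quasi-Banach space}.

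By \eqref{eq:mu}, the maps $L_ax=ax$ and $R_ax=xa$, $a\in\cM$, are continuous on $E$, and for fixed $x$ they depend continuously on $a\in(\cM,\|\cdot\|_\infty)$. Convergence in $E$ implies convergence in measure \cite[Lemma 2.4]{HLS}.

\subsection{Hermitian projections}
Let $G$ be a group of linear homeomorphisms of $E$ containing $L_uR_v$ for all unitaries $u,v\in\cM$. An idempotent operator $Q$ on $E$ is \emph{$G$-hermitian} if $I+(\lambda-1)Q\in G$ for every $\lambda$ in the unit circle $\mathbb T$. For example, $L_p$ and $R_p$ are $G$-hermitian for every projection $p$. We denote by $\cH(G)$ the real linear span of the $G$-hermitian idempotents.

\begin{lemma}\label{l:root}
Let $H,H'\in\cH(G)$ and $g\in G$.
\begin{enumerate}
\item We have $gHg^{-1}\in\cH(G)$ and $i[H',H]\in\cH(G)$.
\item Let $e_1\perp e_2$ and $f_1\perp f_2$ be projections, and let $\Pi_k=L_{e_k}R_{f_k}$. Then $\Pi_2H\Pi_1+\Pi_1H\Pi_2\in\cH(G)$.
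\end{enumerate}
\end{lemma}
\begin{proof}
(1). The first assertion is clear. If $Q$ is $G$-hermitian and $g=I+(i-1)Q$, then $gHg^{-1}-g^{-1}Hg=2i[Q,H]$. The second assertion follows by linearity.

(2). Put $e_3=(e_1+e_2)^\perp$ and $f_3=(f_1+f_2)^\perp$. Let $u=\sum\lambda_ke_k$ and $v=\sum\kappa_kf_k$, where $\lambda_3=\kappa_3=1$ and the other four coefficients run through the cube roots of unity. Conjugation by $g=L_uR_v$ multiplies $L_{e_j}R_{f_k}HL_{e_m}R_{f_n}$ by the character $\lambda_j\kappa_k\bar\lambda_m\bar\kappa_n$. This character equals $\chi=\lambda_2\kappa_2\bar\lambda_1\bar\kappa_1$ only for $(j,k,m,n)=(2,2,1,1)$. Hence the required operator is the average of the operators $(\chi+\bar\chi)gHg^{-1}\in\cH(G)$.
\end{proof}

\subsection{Jordan $*$-isomorphisms}
A Jordan $*$-isomorphism $J:\cM_1\to\cM_2$ is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism \cite{Kadison}. It therefore extends to the algebras of locally measurable operators. These algebras contain the $\tau$-measurable operators and the self-adjoint operators affiliated with the centre, and products such as $BJ(x)$ are taken there.

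We also use Okayasu's theorem \cite{Okayasu}: every algebra isomorphism $\pi:\cM_1\to\cM_2$ has the form $\pi(\cdot)=c\,\pi_0(\cdot)\,c^{-1}$, where $\pi_0$ is a $*$-isomorphism and $c\in\cM_2$ is invertible.

\section{First order operators and Jordan $*$-isomorphisms}\label{s:first}

In this section the algebras are arbitrary, and $E$, $F$ are symmetrically $\Delta$-normed spaces. We give an algebraic criterion for a linear homeomorphism to come from a Jordan $*$-isomorphism. The use of squares to separate left from right multiplications is an idea from \cite{Sourour,HS}.

\begin{definition}
A continuous operator $A$ on $E$ is of \emph{first order} if $e^\perp A(exf)f^\perp=0$ for all $x\in E$ and all projections $e,f\in\cM$.
\end{definition}

Since $[A,L_e]=L_{e^\perp}AL_e-L_eAL_{e^\perp}$, and similarly for $R_f$, such an operator satisfies
\begin{equation}\label{eq:first}
[[A,L_e],R_f]=0.
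\end{equation}
A \emph{right} (respectively, \emph{left}) \emph{module map} is a linear map $E\to E$ commuting with all $R_a$ (respectively, all $L_a$).

\begin{lemma}\label{l:mod}
Let $D$ be a right module map and $D'$ a left module map.
\begin{enumerate}
\item Each of $D$, $D'$ is determined by its restriction to $\cF(\tau)$.
\item $D'D(xy)=D(x)D'(y)=DD'(xy)$ for $x,y\in\cF(\tau)$. In particular, any two bimodule maps commute.
\item If $E$ is quasi-normed and $D$ is bounded, then $D=L_c$ for some $c\in\cM$.
\item If $D$ is a surjective isometry, then $D=L_c$ for some unitary $c\in\cM$.
\end{enumerate}
The analogues of (3) and (4) hold for $D'$.
\end{lemma}
\begin{proof}
(1). For $x\in E$, the projections $f$ with $xf\in\cF(\tau)$ have supremum $\one$, and $D(x)f=D(xf)$.

(2). Take projections $q_n\uparrow\one$ with $q_nD(x)\in\cM$. Then
\[
q_nD'D(xy)=D'(q_nD(x)y)=q_nD(x)D'(y).
\]
This proves the first equality, and the second is symmetric. The last assertion follows from (1), because $x=x\,r(x)$.

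(3) and (4). Let $f$ be a $\tau$-finite projection, so that $D(f)=D(f)f$. Suppose that $q=e^{|D(f)|}[\gamma,\gamma']\ne0$, where $0<\gamma<\gamma'<\infty$. Then $q\le f$ and $D(q)=D(f)q=vh$, where $\gamma q\le h\in q\cM q$. Since $q$ is finite, we may take $v$ unitary. In case (3) we get $\gamma\le\|D\|$. In case (4), the isometric right module map $L_{v^*}D$ sends $q$ to $h$, so its $n$-th power sends $q$ to $h^n$. Therefore
\[
0<\|q\|_E\le\|\gamma^{-n}h^n\|_E=\|\gamma^{-n}q\|_E,\qquad n\ge1,
\]
which forces $\gamma\le1$.

Thus the net $\{D(f)\}$ is bounded in $\cM$, by $\|D\|$ in case (3) and by $1$ in case (4). Any weak cluster point $c$ satisfies $cf=D(f)$ for all $\tau$-finite $f$. Hence $D=L_c$ on $\cF(\tau)$, and on $E$ by (1). In case (4) the same argument applies to $D^{-1}$. So $c$ and $c^{-1}$ are contractions, and $c$ is unitary.
\end{proof}

\begin{theorem}\label{th:first}
Let $T:E(\cM_1,\tau_1)\to F(\cM_2,\tau_2)$ be a linear homeomorphism such that $T^{-1}L_pT$ and $T^{-1}R_pT$ are of first order for every projection $p\in\cM_2$.
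\begin{enumerate}
\item If $T$ is an isometry, then $T(x)=wBJ(x)$, $x\in E$, with $w\in\cM_2$ unitary.
\item If $E$ and $F$ are quasi-normed, then $T(x)=aBJ(x)b$, $x\in E$, with $a,b\in\cM_2$ invertible.
\end{enumerate}
Here $J:\cM_1\to\cM_2$ is a Jordan $*$-isomorphism, and $B$ is an injective positive self-adjoint operator affiliated with the centre of $\cM_2$.
\end{theorem}
\begin{proof}
\emph{Step 1: separating left from right.} Consider the algebras
\[
\cL=\{T^{-1}L_cT:c\in\cM_2\},\qquad\cR=\{T^{-1}R_cT:c\in\cM_2\}.
\]
The projections span a norm dense subspace of any von Neumann algebra. Hence \eqref{eq:first} gives $[[A,L_a],R_b]=0$ for all $A\in\cL\cup\cR$ and $a,b\in\cM_1$. Taking $e=f$ central in the definition, we see also that each such $A$ commutes with the central projections of $\cM_1$.

Let $A\in\cL$. Then $D=[A,L_a]$ is a right module map, $D'=[A,R_b]$ is a left module map, and
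\[
0=[[A^2,L_a],R_b]=D'D+DD'.
\]
By Lemma \ref{l:mod}(2), $D(x)cD'(y)=D(xc)D'(y)=0$ for all $x,y\in\cF(\tau_1)$ and $c\in\cM_1$. So $D(x)$ and $D'(y)$ have orthogonal central supports. Polarising in $A$, we obtain
\[
[A,L_a](x)\,c\,[A',R_b](y)+[A',L_a](x)\,c\,[A,R_b](y)=0,\qquad A,A'\in\cL.
\]
The central support of $[A,L_a](x)$ fixes the first term and annihilates the second, so the first term is zero.

Let $z$ be the supremum of the central supports of all the elements $[A,L_a](x)$. We have shown that $z[A,R_b]$ and $z^\perp[A,L_a]$ vanish on $\cF(\tau_1)$ for all $A\in\cL$. By Lemma \ref{l:mod}(1), they vanish on $E$. That is, $\cL$ acts by right module maps on $zE$ and by left module maps on $z^\perp E$. Let $z'$ be the central projection obtained in the same way from $\cR$.

If $b\in\cM_1zz'$, then $R_b$ commutes with both $\cL$ and $\cR$, so $TR_bT^{-1}$ is a bimodule map on $F$. Bimodule maps commute, and therefore $\cM_1zz'$ is abelian. Likewise $\cM_1z^\perp z'^\perp$ is abelian. On these two summands left and right module maps are the same. Consequently $\cR$ acts by left module maps on $zE$ and by right module maps on $z^\perp E$.

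We now replace $\cM_1z^\perp$ by its opposite algebra. This amounts to composing with a Jordan $*$-isomorphism which preserves singular values. We may thus assume that $\cL$ consists of right module maps and $\cR$ of left module maps. Equivalently, for $a\in\cM_1$, the map $TR_aT^{-1}$ is a left module map and $TL_aT^{-1}$ is a right module map.

\emph{Step 2: two $*$-isomorphisms.} We apply Lemma \ref{l:mod}(3) or (4) on both $E$ and $F$. In the isometric case we do so for unitaries, which span the algebras. We obtain algebra isomorphisms $\pi,\sigma:\cM_1\to\cM_2$ such that
\begin{equation}\label{eq:inter}
T(axb)=\pi(a)T(x)\sigma(b),\qquad a,b\in\cM_1,\ x\in E.
\end{equation}
In case (1), $\pi$ and $\sigma$ preserve unitaries and so are $*$-isomorphisms. In case (2), by Okayasu's theorem, they become $*$-isomorphisms after $T$ is multiplied on the left and on the right by invertible elements of $\cM_2$. It remains to prove that \eqref{eq:inter}, with $*$-isomorphisms $\pi$ and $\sigma$, implies $T=wB\sigma(\cdot)$.

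\emph{Step 3: the weight.} For a $\tau_1$-finite projection $f$, let $T(f)=w_fB_f$ be the polar decomposition. By \eqref{eq:inter} and the injectivity of $T$, the left and right supports of $T(f)$ are $\pi(f)$ and $\sigma(f)$. For $a\in f\cM_1f$ we have $\pi(a)T(f)=T(f)\sigma(a)$. Hence $B_f^2$ commutes with $\sigma(a)$, and $B_f$ is affiliated with the centre of $\sigma(f)\cM_2\sigma(f)$. For $f'\le f$, the equality $T(f')=T(f)\sigma(f')$ now gives
\[
w_{f'}=w_f\sigma(f'),\qquad B_{f'}=B_f\sigma(f').
\]
So the $w_f$ converge strongly to a unitary $w$ with $w\sigma(f)=w_f$. The centre of $\sigma(f)\cM_2\sigma(f)$ is canonically isomorphic to the centre of $\cM_2$ cut down by the central support of $\sigma(f)$. So the compatible family $\{B_f\}$ defines an injective positive $B$, affiliated with the centre, such that $B_f=B\sigma(f)$.

For $x\in\cF(\tau_1)$ we get $T(x)=T(l(x))\sigma(x)=wB\sigma(x)$. This extends to all $x\in E$ as in Lemma \ref{l:mod}(1).
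\end{proof}

\section{Dynkin's theorem for semifinite factors}\label{s:dynkin}

In this section, $\cM$ is an infinite-dimensional semifinite factor or $L_\infty(0,\rho)$, $0<\rho\le\infty$. For a factor, let $K(\cM)$ be the group of all $L_uR_v$ with $u,v$ unitary. For $L_\infty(0,\rho)$, let it be the group generated by these maps and by the compositions with invertible measure preserving transformations. We assume that $E=E(\cM,\tau)$ is a symmetric quasi-Banach space in which $\cF(\tau)$ is dense. We fix a subgroup $G\supset K(\cM)$ of the group $GL(E)$ of bounded linear bijections, closed in the operator quasi-norm.

\begin{definition}
The group $G$ is \emph{Gram transitive} if the following holds for every $n$. Whenever $x_1,\dots,x_n,y_1,\dots,y_n\in\cF(\tau)$ satisfy $\langle x_k,x_l\rangle=\langle y_k,y_l\rangle$ for all $k,l$, there is $g\in G$ with $gx_k=y_k$ for all $k$.
\end{definition}

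\begin{lemma}\label{l:exp}
If $H\in\cH(G)$, then $e^{iH}\in G$.
\end{lemma}
\begin{proof}
By the Aoki--Rolewicz theorem \cite{KPR}, we may use an equivalent $p$-norm on $E$ for some $0<p\le1$. Choose $m$ with $(m+1)p>1$, and write $H=\sum c_jQ_j$ with $Q_j$ $G$-hermitian. By Suzuki's product formulae \cite{Suzuki}, there is a finite product $g(\theta)=\prod_\nu e^{i\theta a_\nu Q_{j_\nu}}$, with real $a_\nu$, whose power series agrees with that of $e^{i\theta H}$ up to order $m$. Thus $g(1/n)=e^{iH/n}+d_n\in G$, where $\|d_n\|=O(n^{-m-1})$. Let $c=\sup_{0\le s\le1}\|e^{isH}\|$. Expanding the $n$-th power, we get
\[
\|g(1/n)^n-e^{iH}\|^p\le c^p\big((1+c^p\|d_n\|^p)^n-1\big)\to0.\qedhere
\]
\end{proof}

The next lemma is an algebraic analogue of Kadison's transitivity theorem.

\begin{lemma}\label{l:dense}
Let $\cM_0$ be a finite factor or $L_\infty(0,t)$, $t<\infty$, and let $\cA$ be the linear span of $K(\cM_0)$. Denote by $\dagger$ the adjoint with respect to $\langle\cdot,\cdot\rangle$, so that $g^\dagger=g^{-1}$ for $g\in K(\cM_0)$. Let $V\subset\cM_0$ be a finite-dimensional subspace.
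\begin{enumerate}
\item If $0\ne y\in S(\cM_0,\tau)$, then $\cA y\supset\cM_0$.
\item Every linear map $V\to\cM_0$ is the restriction of an element of $\cA$.
\item For every linear map $c:V\to V$ there is $m\in\cA$ with $m|_V=c$ and $m^\dagger|_V=c^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The space $\cA y$ contains a non-zero projection, and hence all projections of sufficiently small trace (all minimal projections, if $\cM_0$ is a matrix algebra). So it contains $\one$.

(2). By (1), $\cM_0$ is a simple $\cA$-module. An endomorphism of this module is multiplication by a central element, which in the commutative case is invariant under rearrangements. So it is a scalar, and the Jacobson density theorem applies.

(3). Normalise the trace so that $\tau(\one)=1$. We claim that for each finite-dimensional $W\subset\cM_0$ there is $m_W=m_W^\dagger\in\cA$ with $m_Wx=\tau(x)\one$ for $x\in W$. We may assume that $W$ has a basis $\one,\eta_1,\dots,\eta_d$ with $\tau(\eta_j)=0$. Each $\eta_j$ is a finite sum
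\[
\eta_j=\sum_\nu(g_{j\nu}-I)\zeta_{j\nu},\qquad\zeta_{j\nu}\in\cM_0,\quad g_{j\nu}\in K(\cM_0),\quad g_{j\nu}\one=\one.
\]
For factors this holds because elements of trace zero are finite sums of commutators \cite{FH}, and $[u,b]=u(bu)u^*-bu$ for unitary $u$. For $L_\infty(0,t)$ it is Kwapie\'n's theorem: a bounded function of mean zero equals $\zeta\circ\omega-\zeta$, with $\zeta$ bounded and $\omega$ invertible and measure preserving \cite{BBS,BBBS}.

By (2), choose $l_{j\nu}\in\cA$ with $l_{j\nu}\one=0$ and $l_{j\nu}\eta_k=\delta_{jk}\zeta_{j\nu}$. The operator $n=\sum_{j,\nu}(g_{j\nu}-I)l_{j\nu}$ satisfies $n\eta_k=\eta_k$ and $n\one=n^\dagger\one=0$. Hence $m_W=(I-n)^\dagger(I-n)$ proves the claim.

By additivity, it suffices to treat $c=\langle\cdot,b\rangle a$ with $a,b\in V$. In this case we take $W=a^*V+b^*V$ and $m=L_am_WL_{b^*}$.
\end{proof}

\begin{proposition}\label{p:gram}
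If some $H\in\cH(G)$ is not of first order, then $G$ is Gram transitive.
\end{proposition}
\begin{proof}
Fix two $n$-tuples in $\cF(\tau)$ with the same Gram matrix. They lie in $p\cM p$ for some $p=p_1+p_2+p_3$, where the $p_k$ are orthogonal projections of the same finite trace $t>0$. Put $\cM_0=p_1\cM p_1$ and $E_0=p_1Ep_1$. Using matrix units, or measure preserving bijections in the commutative case, we identify
\[
pEp=\bigoplus_{\alpha\in\Lambda}E_0.
\]
Here $\Lambda=\{1,2,3\}^2$ for a factor, and $\Lambda$ is the diagonal of this set in the commutative case.

Call $\alpha,\beta\in\Lambda$ \emph{adjacent} if they differ in both coordinates. For adjacent $\alpha,\beta$ and operators $k,k'$ on $E_0$, let $H_{\alpha\beta}(k,k')$ be the operator on $E$ whose only non-zero blocks are $k$, from the summand $\alpha$ to the summand $\beta$, and $k'$, from $\beta$ to $\alpha$. The permutations of summands contained in $K(\cM)$ act transitively on ordered adjacent pairs. Hence the real linear space
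\[
\cJ=\{(k,k'):H_{\alpha\beta}(k,k')\in\cH(G)\}
\]
does not depend on $(\alpha,\beta)$. If $(k,k'),(l,l')\in\cJ$ and $m\in\cA$, then
\begin{equation}\label{eq:J}
(k',k),\quad(mk,k'm^\dagger),\quad(km,m^\dagger k'),\quad(lk,k'l')\quad\text{belong to }\cJ.
\end{equation}
Indeed, the first pair is obtained by exchanging $\alpha$ and $\beta$. For the second, note that $m$ is a real linear combination of elements $g\in K(\cM_0)$. We conjugate by an element of $K(\cM)$ which respects the block decomposition and acts as $g$ on the summand $\beta$ and trivially on the summand $\alpha$. The third pair is obtained from the first two. For the fourth, let $\alpha,\beta,\gamma$ be the three diagonal indices. By Lemma \ref{l:root}(1),
\[
i[H_{\beta\gamma}(l,l'),H_{\alpha\beta}(k,k')]=H_{\alpha\gamma}(ilk,-ik'l')\in\cH(G),
\]
and we apply the second rule with $m=-iI$.

We next find $(k,k')\in\cJ$ and $x_0\in\cM_0$ with $kx_0\ne0$. Since $\cF(\tau)$ is dense, there are projections $e,f$ and $x\in e\cF(\tau)f$ with $y=e^\perp H(x)f^\perp\ne0$. Splitting $x$ into finitely many pieces, we may assume that $\tau(r(x))\le t$. Take a projection $0\ne q\le r(y)$ with $\tau(q)\le t$. The operators $x$ and $yq$ are orthogonal, so some $g\in K(\cM)$ carries $l(x)Er(x)$ into $p_1Ep_1$ and $l(yq)Eq$ into $p_2Ep_2$. Since $l(yq)H(x)q=yq\ne0$, the element $x_0=gx$ satisfies $p_2\,(gHg^{-1})(x_0)\,p_2\ne0$. Lemma \ref{l:root}(2), applied to $gHg^{-1}$, gives the required pair.

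Choose a finite-dimensional $V_0\subset\cM_0$ such that $V=\bigoplus_\alpha V_0$ contains both tuples and $\dim V>n$. Let $\{v_\nu\}$ be a basis of $V_0$. By Lemma \ref{l:dense}(1) and (2), there are $m_\nu,n_\nu\in\cA$ with $m_\nu v_{\nu'}=\delta_{\nu\nu'}x_0$ and $n_\nu kx_0=v_\nu$. Then $h=\sum_\nu n_\nu km_\nu$ is the identity on $V_0$, and $(h,h')\in\cJ$ for some $h'$. Although we have no information about $h'$, the operator
\[
b=h+h'-h'h
\]
is again the identity on $V_0$, and $(b,b)\in\cJ$ by \eqref{eq:J}.

Given $c:V_0\to V_0$, take $m$ as in Lemma \ref{l:dense}(3). Then $(mb,bm^\dagger)\in\cJ$, and this pair restricts to $(c,c^\dagger)$ on $V_0$. Thus the real Lie algebra
\[
\{iH'|_V:H'\in\cH(G),\ H'V\subset V\}
\]
contains every skew-hermitian operator on $V$ supported on the blocks $(\alpha,\beta)$ and $(\beta,\alpha)$, for adjacent $\alpha,\beta$. The adjacency graph is connected, so these operators generate $\mathfrak{su}(V)$. By Lemma \ref{l:exp}, every element of $SU(V)$ is the restriction of an element of $G$. Since $\dim V>n$, some element of $SU(V)$ carries the first tuple to the second.
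\end{proof}

The following theorem is the main result of this section. We call a map \emph{standard} if it has the form $x\mapsto aBJ(x)b$ of Theorem \ref{th:first}(2). For factors $B$ is a scalar, so the standard maps are $x\mapsto aJ(x)b$. On $E(0,\rho)$ they are the weighted composition operators.

\begin{theorem}\label{th:dynkin}
Let $\cM$ be an infinite-dimensional semifinite factor or $L_\infty(0,\rho)$, and let $E(\cM,\tau)$ be a symmetric quasi-Banach space in which $\cF(\tau)$ is dense. Let $G$ be a closed subgroup of $GL(E)$ containing $K(\cM)$. Then either $G$ is Gram transitive, or every element of $G$ is standard.

More generally, suppose that $G$ is not Gram transitive. Let $T$ be a bounded linear bijection from $E$ onto a symmetric quasi-Banach space $F(\cM_2,\tau_2)$, with $T^{-1}L_uR_vT\in G$ for all unitaries $u,v\in\cM_2$. Then $T$ is standard.
\end{theorem}
\begin{proof}
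It suffices to prove the second assertion. By the open mapping theorem, $T$ is a homeomorphism. For every projection $p\in\cM_2$, the idempotents $T^{-1}L_pT$ and $T^{-1}R_pT$ are $G$-hermitian. By Proposition \ref{p:gram} they are of first order, and Theorem \ref{th:first}(2) applies.
\end{proof}

We can now answer Question \ref{Q1}. Operators act on $E^n$ coordinatewise.

\begin{corollary}\label{cor:sets}
Let $E$ and $F$ be as in Theorem \ref{th:dynkin}, and let $C\subset E^n$ be closed and $K(\cM)$-invariant. Assume that there are two tuples in $\cF(\tau)^n$ with the same Gram matrix, exactly one of which belongs to $C$. If $T:E\to F$ is a bounded linear bijection and $T(C)$ is invariant under two-sided unitary multiplications, then $T$ is standard.

In particular, let $\Phi:E\to[-\infty,\infty]$ be upper or lower semicontinuous and depend only on $\mu(x)$. If $\Phi|_{\cF(\tau)}$ is not a function of $\|x\|_2$, then every $T\in GL(E)$ with $\Phi\circ T=\Phi$ is standard.
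\end{corollary}
\begin{proof}
The group $\{g\in GL(E):gC=C\}$ is closed and is not Gram transitive, so Theorem \ref{th:dynkin} applies. For the second assertion, take for $C$ a suitable set $\{\Phi\ge s\}$ or $\{\Phi\le s\}$.
\end{proof}

\begin{remark}
The density of $\cF(\tau)$ cannot be omitted. Let $E=B(\ell_2)$ and let $C$ be the set of compact contractions. Take a compact $y\ne0$ and a bounded functional $\varphi\ne0$ vanishing on the compact operators. Then $x\mapsto x+\varphi(x)y$ preserves $C$ and is not standard.
\end{remark}

\section{Isometries onto $\Delta$-normed spaces}\label{s:iso}

In this section $(\cM,\tau)$ is resonant, $E=E(\cM,\tau)$ is an arbitrary symmetrically $\Delta$-normed space, and $G$ is its group of surjective isometries.

\begin{definition}
The space $E$ is \emph{Euclidean} if $\|a\|_E\le\|b\|_E$ whenever $a,b\in\cF(\tau)$ have supports of trace less than $\tau(\one)$ and $\|a\|_2<\|b\|_2$.
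\end{definition}

The strict inequalities allow for discontinuous $\Delta$-norms; see Proposition \ref{p:exc} for the complete case.

Let $X$ be the completion of the topological vector space $E$. We do not assume that $X$ embeds into $S(\cM,\tau)$. Continuous operators on $E$ extend to $X$, and $G$ is equicontinuous on $X$. Sums, products and pointwise closures of equicontinuous sets of operators are equicontinuous. We denote by $\overline G$ and $\cB$ the closures of $G$ and of $\frac12(G+G+G+G)$, respectively, in the topology of pointwise convergence. Each element of $\overline G$ maps every closed $G$-invariant subset of $X$ into itself.

Let $\cQ$ be the real algebra of quaternion-valued functions $a(z)+b(z)\qj$ on $\mathbb T$, where $a,b$ are Laurent polynomials with real coefficients. Here $\qj^2=-1$ and $\qj z=z^{-1}\qj$. Let $\Gamma\subset\cQ$ be the group generated by the elements $e^{\alpha\qj}$ and $e^{\alpha z\qj}$, $\alpha\in\mathbb R$. Parts (1) and (2) of the next lemma are the basic theorem of quantum signal processing \cite{LYC,GSLW,Haah}. We include the known proof in the form needed here.

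\begin{lemma}\label{l:qsp}
\begin{enumerate}
\item Every $q\in\cQ$ with $|q|=1$ on $\mathbb T$ belongs to $\Gamma$.
\item Every real Laurent polynomial $a$ with $|a|\le1$ on $\mathbb T$ belongs to $\frac12(\Gamma+\Gamma)$.
\item If $\varphi\in C(\mathbb T)$ is real and $\varphi(\bar z)=-\varphi(z)$, then $e^{i\varphi}$ is a uniform limit of elements of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The group $\Gamma$ contains $z=(z\qj)\qj^{-1}$. Conjugating by powers of $z$, we see that it contains all $e^{\alpha z^n\qj}$, $n\in\mathbb Z$. Hence the automorphism $a+b\qj\mapsto a+z^{-1}b\qj$ of $\cQ$ maps $\Gamma$ onto itself.

Multiplying $q=a+b\qj$ on the left by a power of $z$, we may assume that $(a,b)=\sum_{m=0}^nc_mz^m$, where $c_m\in\mathbb R^2$ and $c_0,c_n\ne0$. If $n=0$, then $q\in\Gamma$. If $n>0$, the coefficient of $z^n$ in $|a|^2+|b|^2=1$ shows that $c_0\perp c_n$. Right multiplication by $e^{\alpha\qj}$ rotates every $c_m$ through the angle $\alpha$. So we may assume that $b$ has no constant term and that $a$ has degree less than $n$. The automorphism above then reduces $n$, and we conclude by induction.

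(2). The Fej\'er--Riesz theorem gives a real polynomial $b$ with $|a|^2+|b|^2=1$ on $\mathbb T$. By (1), $a\pm b\qj\in\Gamma$.

(3). Consider the elements $h$ of the uniform closure of $\cQ$ such that $e^{sh}$ lies in the closure of $\Gamma$ for all real $s$. By the Lie--Trotter formulae in this Banach algebra, they form a closed real Lie algebra. It contains $[\qj,z^n\qj]=z^n-z^{-n}$ for all $n$, and hence it contains $i\varphi$.
\end{proof}

\begin{lemma}\label{l:calc}
Let $P,Q$ be $G$-hermitian, $S=2P-I$ and $W=(2Q-I)S$. There is an algebra homomorphism $f\mapsto f(W)$ from $C(\mathbb T)$ into the continuous operators on $X$, extending the Laurent polynomial calculus, such that
\begin{enumerate}
\item $f(W)\in\cB$ if $\|f\|_\infty\le1$;
\item $f(W)$ commutes with $S$ if $f(\bar z)=f(z)$;
\item $e^{i\varphi}(W)\in\overline G$ for $\varphi$ as in Lemma \ref{l:qsp}(3).
\end{enumerate}
\end{lemma}
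\begin{proof}
Since $SWS=W^{-1}$, the assignments $z\mapsto W$ and $\qj\mapsto iS$ define a real algebra homomorphism on $\cQ$. It sends $e^{\alpha\qj}$ to $e^{-i\alpha}(I+(e^{2i\alpha}-1)P)$, and $e^{\alpha z\qj}$ to the same expression in $Q$. So it maps $\Gamma$ into $G$.

A complex Laurent polynomial $f$ with $\|f\|_\infty\le1$ equals $a_1+ia_2$, where $a_1,a_2$ have real coefficients and are bounded by $1$ on $\mathbb T$. By Lemma \ref{l:qsp}(2), $f(W)\in\frac12(G+G+G+G)$. Since this set is equicontinuous and $X$ is complete, the calculus extends to a homomorphism on $C(\mathbb T)$ satisfying (1). Property (2) follows from $SWS=W^{-1}$, and (3) follows from Lemma \ref{l:qsp}(3).
\end{proof}

The next proposition is the key step. It produces rotations from the operators given by Lemma \ref{l:root}(2).

\begin{proposition}\label{p:rot}
Let $\Pi_k=L_{e_k}R_{f_k}$, where $e_1\perp e_2$ and $f_1\perp f_2$, and let $\Pi=\Pi_1+\Pi_2$. Suppose that $H=\Pi_2H\Pi_1+\Pi_1H\Pi_2\in\cH(G)$, $x\in\Pi_1E$ and $y=Hx$. Then there is $\xi\in\Pi_1X$ with the following property. If $C\subset X$ is closed and $G$-invariant and $\Pi\zeta=0$, then the validity of
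\[
\beta y+\gamma\xi+\zeta\in C\qquad(\beta,\gamma\in\mathbb R)
\]
depends only on $\beta^2+\gamma^2$.
\end{proposition}
\begin{proof}
We write $O(\theta^m)$ for $\theta^m$ times a family of operators which is equicontinuous for $0<\theta\le1$. Let $H=\sum c_jQ_j$ with $Q_j$ $G$-hermitian, and put $g_\theta=\prod_j(I+(e^{ic_j\theta}-1)Q_j)\in G$. Both $g_\theta$ and its inverse are linear combinations of finitely many fixed operators with smooth coefficients. Hence
\[
g_\theta^{\pm1}=I\pm i\theta H+O(\theta^2).
\]
Let $S$ and $W_\theta$ be the operators of Lemma \ref{l:calc} for $P=L_{e_1}$ and $Q=g_\theta Pg_\theta^{-1}$. Since $SH=-HS$ and $W_\theta=g_\theta Sg_\theta^{-1}S$, we have $W_\theta^{\pm1}=I\pm2i\theta H+O(\theta^2)$. Therefore
\[
H_\theta:=\frac{W_\theta-W_\theta^{-1}}{4i\theta}=H+O(\theta).
\]
Note that $H_\theta=h_\theta(W_\theta)$ for the real function $h_\theta(z)=\operatorname{Im}z/(2\theta)$. For $f\in C(\mathbb R)$ we set $f(H_\theta)=(f\circ h_\theta)(W_\theta)$.

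We claim that $f(H_\theta)$ converges pointwise as $\theta\to0$, for every $f\in\mathbb C+C_0(\mathbb R)$. By Lemma \ref{l:calc}(1), the functions with this property form a uniformly closed subalgebra. The resolvents $(H_\theta\pm i)^{-1}$ belong to $\cB$, and
\[
(H_\theta\pm i)^{-1}-(H_\eta\pm i)^{-1}=(H_\theta\pm i)^{-1}\big(O(\eta)+O(\theta)\big)(H_\eta\pm i)^{-1}.
\]
The right-hand side tends to zero pointwise as $\theta,\eta\to0$. So the subalgebra contains $(t\pm i)^{-1}$, and the claim follows from the Stone--Weierstrass theorem.

Denote the limit by $f(H)$. The map $f\mapsto f(H)$ is a homomorphism which sends the unit ball into $\cB$. By Lemma \ref{l:calc}, $f(H)$ commutes with $S$ for even $f$, and $e^{i\varphi}(H)\in\overline G$ for odd real $\varphi\in C_0(\mathbb R)$. If $f(t)=th(t)$ with $h\in C_c(\mathbb R)$, then passing to the limit gives $f(H)=Hh(H)=h(H)H$. By uniform approximation,
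\begin{equation}\label{eq:supp}
f(H)=\Pi f(H)\Pi\qquad\text{if }f\in C_0(\mathbb R),\ f(0)=0.
\end{equation}

Let $\psi(t)=t/(1+t^2)$ and $x'=(I+H^2)x\in\Pi_1E$. Passing to the limit in $\psi(H_\theta)(I+H_\theta^2)=H_\theta$, we get $y=\psi(H)x'$. Define
\[
\xi=i\,|\psi|(H)\,x'.
\]
We have $\Pi\xi=\xi$ by \eqref{eq:supp}, and $S\xi=\xi$ because $|\psi|$ is even. Hence $\xi\in\Pi_1X$.

Fix $\alpha\in\mathbb R$. Choose odd real functions $\varphi_n\in C_c(\mathbb R)$ equal to $\alpha$ on $[1/n,n]$, and put $U_n=e^{i\varphi_n}(H)\in\overline G$. Since $\psi$ vanishes at $0$ and at infinity, we have, uniformly on $\mathbb R$,
\[
e^{i\varphi_n}\psi\to\psi\cos\alpha+i|\psi|\sin\alpha,\qquad e^{i\varphi_n}|\psi|\to|\psi|\cos\alpha+i\psi\sin\alpha.
\]
Consequently,
\[
U_ny\to y\cos\alpha+\xi\sin\alpha,\qquad U_n\xi\to\xi\cos\alpha-y\sin\alpha.
\]
Moreover, $U_n\zeta=\zeta$ by \eqref{eq:supp}. Since $U_nC\subset C$ and $C$ is closed, the assertion follows.
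\end{proof}

We have no control over $\xi$, which need not even be an operator. The following lemma allows us to rearrange the rest of a vector while $\xi$ stays in place.

\begin{lemma}\label{l:exch}
Let $C\subset E$ be solid, with closure $\overline C$ in $X$. Let $e,f$ be projections and $\xi\in L_eR_fX$. Let $z,z'\in e^\perp\cF(\tau)f^\perp$ satisfy $\mu(z)=\mu(z')$ and $|z|\ge c\,r(z)$ for some $c>0$. If $\xi+z\in\overline C$, then $\xi+z'\in\overline C$.
\end{lemma}
\begin{proof}
Take $x_n\in C$ with $x_n\to\xi+z$. Then $\xi_n=ex_nf\to\xi$ and $d_n=x_n-\xi_n-z\to0$. Fix $0<\eps<c$. The projections $r_n=e^{|d_n|}(\eps,\infty)$ and $l_n=e^{|d_n^*|}(\eps,\infty)$ have the same trace $\delta_n$, and $\delta_n\to0$. Put
\[
q_n=r(z)\wedge r_n^\perp\wedge r(l_nz)^\perp,\qquad z_n=zq_n,\qquad p_n=l(z_n)\le l_n^\perp.
\]
Then $\delta_n':=\tau(r(z)-q_n)\le2\delta_n$, $\|d_nq_n\|_\infty\le\eps$ and $\|p_nd_n\|_\infty\le\eps$. Hence $z_n+p_nd_nq_n\in p_n\cM q_n$ has an inverse $s_n\in q_n\cM p_n$, with $\|s_n\|_\infty\le(c-\eps)^{-1}$. Block elimination gives
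\[
\big(e+p_n-(e+p_n)d_ns_n\big)\,x_n\,\big(f+q_n-s_nd_nf\big)=\xi_n-\eta_n+z_n,
\]
where $\eta_n=ed_ns_nd_nf$. Both outer factors have norm at most $c/(c-\eps)$. So $\kappa(\xi_n-\eta_n+z_n)\in C$, where $\kappa=(1-\eps/c)^2$.

By \eqref{eq:mu}, $\mu(s;z_n)\ge\mu(s+\delta_n';z)$. By (R2), there is a projection $q_n'$ of trace $\delta_n'$ such that $z_n'=z'-z'q_n'$ satisfies $\mu(z_n')\le\mu(z_n)$. Both $z_n$ and $z_n'$ are orthogonal to $\xi_n-\eta_n$, and therefore
\[
\kappa(\xi_n-\eta_n+z_n')\in C.
\]
Splitting $q_n'$ into two projections of trace at most $\delta_n$, we write $z'q_n'$ as a sum of two operators with singular values dominated by $\eps^{-1}\|z\|_\infty\mu(d_n)$. Thus $z_n'\to z'$ in $E$. Finally, $\mu(\eta_n)\le\eps^2(c-\eps)^{-1}\mu(r(z))$, so $\eta_n\to0$ in $E$ as $\eps\to0$, uniformly in $n$. Letting first $n\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

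\begin{lemma}\label{l:room}
Suppose that some $H_0\in\cH(G)$ is not of first order. Let $0<\rho<\tau(\one)$ and $0<\eps<1$. Then the data in Proposition \ref{p:rot} can be chosen so that
\begin{enumerate}
\item $(1-\eps)f_2\le|y|\le f_2\ne0$, where $\tau(f_2)\le\eps$ in the atomless case and $f_2$ is minimal in the atomic case;
\item $(e_1+e_2)^\perp\cM(f_1+f_2)^\perp$ contains a partial isometry $v$ with $\tau(r(v))\ge\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $x_0=u|x_0|\in E$ with $l(x_0)^\perp H_0(x_0)r(x_0)^\perp\ne0$. Write $r(x_0)=q_1+\dots+q_m$ as follows. If $\tau(r(x_0))=\infty$, take three projections of infinite trace. If $\tau(\one)<\infty$, take projections of trace at most $(\tau(\one)-\rho)/4$. Otherwise take $m=1$. Put $p_j=uq_ju^*$. For some $j,k$ we have
\[
y_0=l(x_0)^\perp H_0(p_jx_0q_k)\,r(x_0)^\perp\ne0.
\]
Choose $c>0$ with $e^{|y_0|}[(1-\eps)c,c]\ne0$, and a non-zero subprojection $f_2$ of it, of the size required in (1). If $\tau(\one)<\infty$, we also require $\tau(f_2)\le(\tau(\one)-\rho)/4$. Set
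\[
e_1=p_j,\quad f_1=q_k,\quad e_2=l(y_0f_2),\quad x=c^{-1}p_jx_0q_k,
\]
and let $H=\Pi_2H_0\Pi_1+\Pi_1H_0\Pi_2$, which lies in $\cH(G)$ by Lemma \ref{l:root}. Then $y=Hx=c^{-1}y_0f_2$ satisfies (1). If $\tau(r(x_0))=\infty$, take $v=uq_l$ with $l\ne j,k$. Otherwise take $v=(e_1\vee e_2\vee f_1\vee f_2)^\perp$.
\end{proof}

\begin{proposition}\label{p:eucl}
If some element of $\cH(G)$ is not of first order, then $E$ is Euclidean.
\end{proposition}
\begin{proof}
Let $a,b\in\cF(\tau)$ have supports of trace less than $\tau(\one)$, with $0<\|a\|_2<\|b\|_2$. The set $C=\{x\in E:\|x\|_E\le\|b\|_E\}$ is solid and $G$-invariant. We have to show that $a\in C$.

Put $s_0=\tau(r(a))$. For $\delta>0$ define
\[
h(s)=\big(\mu((s-\delta)_+;a)+\delta\big)\chi_{[0,s_0+\delta)}(s)
\]
in the atomless case, and $h=\mu(a)+\delta\chi_{[0,s_0)}$ in the atomic case. Fix $\delta$ so small that $\|h\|_2<\|b\|_2$ and $s_0+\delta<\tau(\one)$.

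It suffices to find $a'\in E\cap\overline C$ with $\mu(a')\ge h$. Indeed, any $x\in C$ sufficiently close to $a'$ in measure then satisfies $\mu(x)\ge\mu(a)$. In the atomless case this follows from $\mu(s;x)\ge\mu(s+\delta;a')-\mu(\delta;x-a')$. In the atomic case it holds because convergence in measure is uniform.

Choose $\rho<\tau(\one)$ larger than $s_0+\delta$ and $\tau(r(b))$. For $0<\eps<1$, apply Lemma \ref{l:room} and then Proposition \ref{p:rot} to obtain $y$ and $\xi$. Let $t=\tau(f_2)$, and let $n$ satisfy $(n-1)t\le\rho<nt$. Put $y_1=y$. By (R1), there are mutually orthogonal $y_2,\dots,y_n\in l(v)\cM r(v)$ with $\mu(y_j)=\mu(y)$. For $\beta\in\mathbb R^n$ write $y(\beta)=\sum\beta_jy_j$.

We claim that the validity of $y(\beta)\in\overline C$ depends only on the Euclidean length $|\beta|$. Let $k\ge2$ and $\zeta=\sum_{j\ne1,k}\beta_jy_j$. By Proposition \ref{p:rot}, Lemma \ref{l:exch} and Proposition \ref{p:rot} again,
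\begin{align*}
\beta_1y+\beta_ky_k+\zeta\in\overline C
&\iff\beta_1\xi+\beta_ky_k+\zeta\in\overline C\\
&\iff\beta_1\xi+\beta_ky+\zeta\in\overline C\\
&\iff(\beta_1^2+\beta_k^2)^{1/2}y+\zeta\in\overline C.
\end{align*}
Applying this for $k=2,\dots,n$ proves the claim.

Now take
\[
\alpha_j=(1-\eps)^{-1}h((j-1)t),\qquad\beta_j=\inf_{s<jt}\mu(s;b).
\]
Then $\mu(y(\alpha))\ge h$ and $\mu(y(\beta))\le\mu(b)$. In particular, $y(\beta)\in C$. As $\eps\to0$, we have $t|\alpha|^2\to\|h\|_2^2$ and $t|\beta|^2\to\|b\|_2^2$. So $|\alpha|\le|\beta|$ for small $\eps$. By the claim, $a'=|\beta||\alpha|^{-1}y(\alpha)$ belongs to $\overline C$, and $\mu(a')\ge h$.
\end{proof}

The following theorem answers Question \ref{Q2}.

\begin{theorem}\label{th:iso}
Let $E(\cM_1,\tau_1)$ and $F(\cM_2,\tau_2)$ be symmetrically $\Delta$-normed spaces. Assume that $(\cM_1,\tau_1)$ is resonant and that $E$ is not Euclidean. Then every surjective isometry $T:E\to F$ has the form
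\[
T(x)=wBJ(x),\qquad x\in E,
\]
where $w\in\cM_2$ is unitary, $B$ is an injective positive self-adjoint operator affiliated with the centre of $\cM_2$, and $J:\cM_1\to\cM_2$ is a Jordan $*$-isomorphism.
\end{theorem}
\begin{proof}
For every projection $p\in\cM_2$, the idempotents $T^{-1}L_pT$ and $T^{-1}R_pT$ are hermitian for the isometry group of $E$. By Proposition \ref{p:eucl} they are of first order, and Theorem \ref{th:first}(1) applies.
\end{proof}

It remains to identify the exceptional spaces.

\begin{proposition}\label{p:exc}
If $E$ is Euclidean, then $E\subset L_2(\cM,\tau)$, with equality if $E$ is complete. If $E$ is Euclidean, complete and $F$-normed, then $\|x\|_E$ is a function of $\|x\|_2$, so every unitary operator on $L_2(\cM,\tau)$ is an isometry of $E$.
\end{proposition}
\begin{proof}
Let $\cF_0=\{x\in\cF(\tau):\tau(r(x))<\tau(\one)\}$. Fix $x_0\in\cF_0$ with $\|x_0\|_2=1$, and put $\phi(s)=\|sx_0\|_E$. Then
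\begin{equation}\label{eq:phi}
\phi(s)\le\|x\|_E\le\phi(s')\qquad\text{if }x\in\cF_0,\ 0\le s<\|x\|_2<s'.
\end{equation}
Suppose that $x\in E\setminus L_2$. For every $\lambda>0$, the function $\mu(\lambda x)$ dominates the singular values of an element of $\cF_0$ of $L_2$-norm greater than $1$. So $\|\lambda x\|_E\ge\phi(1)>0$ for all $\lambda>0$, which is impossible.

Each $x\in\cF(\tau)$ is a sum $xq+xq^\perp$ of two elements of $\cF_0$. By \eqref{eq:phi}, the topologies of $E$ and $L_2$ therefore agree on $\cF(\tau)$. Let $E$ be complete, let $x\in L_2$, and take $x_n\in\cF_0$ with $x_n\to x$ in $L_2$. Then $\{x_n\}$ converges in $E$. Its limit is $x$, because both convergences imply convergence in measure. Finally, an $F$-norm is continuous, so in that case \eqref{eq:phi} gives $\|x\|_E=\phi(\|x\|_2)$.
\end{proof}

\begin{corollary}
Let $\cM$ be a II$_1$ factor and let $E(\cM,\tau)$ be a non-Euclidean symmetrically $\Delta$-normed space. The isometries of $E$ onto itself are precisely the maps $x\mapsto wJ(x)$, where $w$ is unitary and $J$ is a $*$-automorphism or a $*$-anti-automorphism of $\cM$.
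\end{corollary}
\begin{proof}
These maps preserve singular values, so they are isometries. Conversely, in Theorem \ref{th:iso} the operator $B$ is a positive scalar, and $\|Bx\|_E=\|x\|_E$ for all $x$. Hence $\|B^n\one\|_E=\|\one\|_E$ for all $n\in\mathbb Z$, and so $B=1$.
\end{proof}

\section{Logarithmic submajorisation and weak $L_p$-spaces}\label{s:appl}

We first apply Corollary \ref{cor:sets} to invariants which are not norms. Recall that $x\prec\prec_{\log}y$ means that $\int_0^t\log\mu(s;x)\,ds\le\int_0^t\log\mu(s;y)\,ds$ for all $t$. For bounded maps, (2) and (3) below show that a single value of the rank or of the determinant already forces the standard form; compare \cite{HKS}.

\begin{corollary}
Let $\cM$ be a II$_1$ factor with $\tau(\one)=1$, and let $T:\cM\to\cM$ be a bounded linear bijection. Suppose that $T$ preserves, in both directions, one of the following conditions:
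\begin{enumerate}
\item $\mu(x)=\mu(x_0)$, for one fixed $x_0\ne0$;
\item $\mu(t;x)\le c$, for one fixed $0<t<1$ and $c\ge0$ (for $c=0$, this is $\tau(r(x))\le t$);
\item $\int_0^t\log\mu(s;x)\,ds\ge0$, for one fixed $0<t\le1$;
\item $x\prec\prec_{\log}y$.
\end{enumerate}
Then $T(x)=aJ(x)b$, where $a,b\in\cM$ are invertible and $J$ is a $*$-automorphism or a $*$-anti-automorphism of $\cM$.
\end{corollary}
\begin{proof}
Norm convergence implies uniform convergence of singular value functions. So the sets in (1) and (2) are closed. By Fatou's lemma, $x\mapsto\int_0^t\log\mu(s;x)\,ds$ is upper semicontinuous, so the set in (3) is closed. This function is continuous at $x$ if $t<\tau(r(x))$. Hence the inequalities in (4) pass to a limit $(x,y)$ for such $t$. They extend to $t=\tau(r(x))$ by monotone convergence, and are trivial for larger $t$.

The conditions (1)--(3) clearly do not depend on $\|x\|_2$ alone. For (4), take a unitary $u$ and an operator $v$ with $\tau(u)=\tau(v)=0$, $\|v\|_2=1$ and $r(v)\ne\one$. The pairs $(\one,u)$ and $(\one,v)$ have the same Gram matrix, and only the first satisfies (4). It remains to apply Corollary \ref{cor:sets} with $E=\cM$.
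\end{proof}

By Proposition \ref{p:exc}, Theorem \ref{th:iso} applies to every complete space over a resonant algebra which differs from $L_2$ as a set. This covers the Orlicz $F$-spaces and the Lorentz and Marcinkiewicz spaces other than $L_2$, as well as $\cL_{\log}(\cM,\tau)$ and the space of $\tau$-compact operators, with any complete symmetric $\Delta$-norm.

In a given space, the admissible pairs $(B,J)$ can then be found directly. We illustrate this with the quasi-norm $\|x\|_{p,\infty}=\sup_tt^{1/p}\mu(t;x)$. For $p>1$ and $\sigma$-finite algebras, the following result is proved in \cite{FGaoHS}, where the case $0<p\le1$ was left open. Isometries of these spaces are also studied in \cite{WL}.

\begin{corollary}
Let $\cM$ be atomless and $0<p<\infty$. The surjective isometries of $L_{p,\infty}(\cM,\tau)$ are precisely the maps $x\mapsto\beta wJ(x)$, where $\beta>0$, $w$ is unitary, and $J$ is a Jordan $*$-automorphism with $\tau\circ J=\beta^{-p}\tau$.
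\end{corollary}
\begin{proof}
These maps are clearly isometries. Conversely, let $T=wBJ(\cdot)$ be as in Theorem \ref{th:iso}. Write $\tau\circ J=\tau(h\,\cdot)$ and $b=J^{-1}(B)$, where $h$ and $b$ are affiliated with the centre. Testing $T$ on $\tau$-finite subprojections of joint spectral projections on which $b$ and $h$ are almost constant, we get $b^ph=\one$. Hence, for every $\tau$-finite projection $q$,
\[
\|T(q)\|_p=\|q\|_p=\|q\|_{p,\infty}=\|T(q)\|_{p,\infty}.
\]
The $L_p$ and weak $L_p$ quasi-norms of an operator coincide only if its singular value function is constant on its support. So $|T(q)|=BJ(q)$ is a multiple of $J(q)$ for every such $q$, and $B$ is a scalar.
\end{proof}

\end{document}
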